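# Memory kernels that preserve complete positivity for every free evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all memory kernels that, multiplied on one side by the free propagator, give a completely positive and trace preserving dynamics for every Hamiltonian of a finite-dimensional system and a spectator. They obey a formula of Lévy–Khintchine type, built from a classical clock, a Lindblad generator and a family of channels, and they are the same for both operator orderings. The formula contains the Lindblad generators and the renewal kernels, for which only sufficiency was known. We extend the characterization to equations with an inhomogeneous term. We also obtain exact criteria for scalar memory functions, including that of the post-Markovian master equation.

---

An open quantum system that starts uncorrelated with its environment evolves by completely positive (CP) trace preserving maps [1]. For semigroups this requirement fixes the form of the master equation, which must have a Lindblad generator [2]. No comparable structure theorem is available for generalized master equations

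$$\dot\rho(t)=\int_0^t d\tau\,\mathcal K(t-\tau)\rho(\tau),\tag{1}$$

and plausible memory kernels $\mathcal K$ can violate complete positivity [3,4]. Exact tests exist [4,5], but they are conditions on the solution and say little about the form of the kernel. The general structural results are sufficient conditions, based on renewal processes [6], semi-Markov processes [7] and legitimate pairs [8]. Vacchini [9,10] unified many of them by replacing the ingredients of a classical kernel with operators, in either of two orderings. Kryhin and Sudhir [11] recently characterized a different class of dynamics, in which the state is a CP function of all earlier states.

When the evolution between jumps is a semigroup with Lindblad generator $\mathcal L$, the construction of Ref. [9] gives the equations

$$\dot\rho(t)=\mathcal L\rho(t)+\int_0^t d\tau\,\mathcal K(t-\tau)\,e^{\mathcal L(t-\tau)}\rho(\tau),\tag{2L}$$

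$$\dot\rho(t)=\mathcal L\rho(t)+\int_0^t d\tau\,e^{\mathcal L(t-\tau)}\,\mathcal K(t-\tau)\rho(\tau),\tag{2R}$$

with $\mathcal K(t)=k(t)(\mathcal E-\mathbf 1)$. Here $\mathcal E$ is a channel, that is, a CP trace preserving map, and $k$ derives from a waiting time distribution. Such equations describe collisional models [6] and the micromaser [12]. The same $\mathcal K$ works for every $\mathcal L$, even if $\mathcal L$ couples the system to further degrees of freedom. Markovian generators share this property, and a model of the environment needs it if it is to remain valid when the Hamiltonian is changed.

In this Letter we find all kernels with this property. We first enlarge the construction of Ref. [9], and then prove that for Eqs. (2) the enlarged class is complete. The kernel is an arbitrary superoperator-valued function, and no waiting times or jumps are assumed. They are derived from complete positivity. All proofs are in the Supplemental Material.

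*Memory kernels from a classical clock.*—The system is finite dimensional, and a hat denotes the Laplace transform. We replace the waiting time distribution by numbers $\kappa,b\ge0$ and a positive measure $\nu$ on $(0,\infty)$ with $\int\min(1,x)\,\nu(dx)<\infty$, not all three zero. They define $g(t)=\kappa+\nu((t,\infty))$ and

$$\phi(u)=u\,[b+\hat g(u)]=\kappa+bu+\int(1-e^{-ux})\,\nu(dx).\tag{3}$$

Such a $\phi$ is called a Bernstein function [13]. It describes an increasing process with independent increments, which serves as a clock.

The quantum data are measurable families of channels $\mathcal E_x$ and $\mathcal G(t)$, and a superoperator $\mathcal M$ such that

$$\mathcal M_\epsilon=\mathcal M-\int_{x>\epsilon}(\mathcal E_x-\mathbf 1)\,\nu(dx)\ \text{ is a Lindblad generator for all }\epsilon>0.\tag{4}$$

We set

$$\Psi(u)=\mathcal M-\int(1-e^{-ux})(\mathcal E_x-\mathbf 1)\,\nu(dx),\qquad \mathcal N(u)=b\mathbf 1+\widehat{g\mathcal G}(u).\tag{5}$$

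Then both

$$\hat\Phi_L(u)=\mathcal N(u)\,[\phi(u)-\Psi(u)]^{-1},\qquad \hat\Phi_R(u)=[\phi(u)-\Psi(u)]^{-1}\mathcal N(u)\tag{6}$$

are Laplace transforms of families of channels. If $\mathcal G(t)\to\mathbf 1$ as $t\to0$, they solve Eq. (1) in the Laplace domain, with kernels $u-(\phi-\Psi)\mathcal N^{-1}$ and $u-\mathcal N^{-1}(\phi-\Psi)$.

The maps of Ref. [9], with waiting time density $f$ and intermediate evolution $\mathcal F(x)$, are the case $\kappa=b=0$, $\nu(dx)=f(x)dx$ and $\mathcal M=\int(\mathcal E_x-\mathbf 1)\nu(dx)$, with $\mathcal E_x=\mathcal E\mathcal F(x)$ or $\mathcal F(x)\mathcal E$.

For $b>0$ and finite $\nu$, the map $\Phi_L$ has a simple trajectory description. The system evolves with the Lindblad generator $\mathcal M_0/b$, where $\mathcal M_0=\lim_{\epsilon\to0}\mathcal M_\epsilon$. Waiting periods of length $x$ interrupt this evolution at the rate $\nu(dx)/b$, and infinite ones at the rate $\kappa/b$. A completed period acts as $\mathcal E_x$ and an unfinished one as $\mathcal G$. This case is a legitimate pair in the sense of Ref. [8]. The general case is a limit of it, as for classical random walks [14], and includes fractional equations [6,15].

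*Necessary and sufficient conditions.*—We now consider any kernel with $\hat{\mathcal K}(u)=u\hat{\mathcal S}(u)$, where $\mathcal S(dt)$ is a superoperator-valued measure on $(0,\infty)$ whose variation has a finite Laplace transform for large $u$. For an ordinary function $\mathcal K$, the density of $\mathcal S$ is $\int_0^t\mathcal K$. Terms in $\delta(t)$, fractional kernels and fixed delays are also covered. We take $\mathcal S$ Hermiticity preserving and trace annihilating, which is necessary already for $\mathcal L=0$.

A spectator is an additional finite-dimensional system on which $\mathcal K$ does not act. For a trace annihilating superoperator $X$ we define

$$r(X)=\min\{r\in\mathbb R:\ X+r\mathbf 1\text{ is CP}\}\in[0,\infty],\tag{7}$$

with $r(X)=\infty$ if there is no such number. Our main result is that the following statements are equivalent.

**(i)** For every spectator and every Hamiltonian $H$ of system and spectator, Eq. (2L) with $\mathcal L=-i[H,\cdot]$ is solved by channels at all times.

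**(ii)** The same holds for every Lindblad generator $\mathcal L$ of system and spectator.

**(iii)** There are data $\kappa,b,\nu,\mathcal E_x,\mathcal M$ obeying Eq. (4) such that, for large $u$,

$$\boxed{\ \hat{\mathcal K}(u)=\frac{u}{\phi(u)}\Big[\mathcal M-\int(1-e^{-ux})(\mathcal E_x-\mathbf 1)\,\nu(dx)\Big].\ }\tag{8}$$

**(iv)** For all sufficiently large $\mu$, the recursion

$$f_n=r\Big(Q_n-\sum_{j=1}^{n-1}f_jQ_{n-j}\Big),\qquad Q_n=[\mathbf 1-\hat{\mathcal S}(\mu)]^{-1}\!\int\mathcal S(dt)\,e^{-\mu t}\frac{(\mu t)^n}{n!},\tag{9}$$

gives finite numbers $f_1,f_2,\dots$ with $\sum_nf_n\le1$.

The equivalence also holds with Eq. (2R) in place of Eq. (2L). We call such kernels *admissible*. The choice $\phi(u)=u$ gives the Markovian kernels $\mathcal M\delta(t)$, and the data of Ref. [9] with constant $\mathcal E_x$ give the renewal kernels. Statement (iv) is a test that involves neither $\mathcal L$ nor an unknown clock.

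Necessity is proved in three steps. First, we let $\mathcal L$ swap the system with fresh copies at Poisson times, a randomized version of the circuit that defines the Choi state of a multi-time process [16]. This turns the problem exactly into one in discrete time. Second, we remove from each successive copy as much of the identity channel as positivity allows, which is a Schur complement [17]. The remainders stay CP and produce the distribution (9). Third, we pass to continuous time by compactness, following Kingman's treatment of regenerative phenomena [18].

The method also covers an inhomogeneous term. Add $\mathcal I(t)e^{\mathcal Lt}\rho(0)$ to Eq. (2L), with $\mathcal I$ in the same class as $\mathcal S$, and put $\mathcal S_1=\mathcal S+\mathcal I$. If $\mathcal S_1=0$, the solution is $e^{\mathcal Lt}$. Otherwise (i) and (ii) hold if and only if $\mathcal K$ is admissible and

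$$\hat{\mathcal S}_1(u)=\int_{[0,\infty)}e^{-ux}\,[\mathcal F_x-\mathbf 1+\hat{\mathcal S}(u)]\,w(dx)\tag{10}$$

for channels $\mathcal F_x$ and a positive measure $w$ of mass at most one. Thus the only freedom is a different first waiting time and a different first jump. This is a converse to the modified renewal constructions of Refs. [9,10,12].

*Scalar memory functions and physical examples.*—Let $\mathcal K(t)=k(t)\mathcal D$, with $k$ real and $\mathcal D\ne0$ a Lindblad generator, and put $r=r(\mathcal D)$. There are two cases.

**(a)** If $r<\infty$, the kernel is admissible if and only if $r\hat k/(u+r\hat k)$ is the Laplace transform of a positive measure $f$ of mass at most one.

**(b)** If $r=\infty$, it is admissible if and only if $\hat k(u)=cu/\phi(u)$, with $\phi$ as in Eq. (3) and $c\mathcal D$ a Lindblad generator.

For $\mathcal D=\mathcal E-\mathbf 1$ one has $r=1$ unless $\mathcal E$ contains the identity channel with positive weight. The waiting time condition of Refs. [6,9] is then necessary, provided the total mass may be less than one.

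For the exponential memory $k(t)=Ae^{-\gamma t}$ of Ref. [3], with $A,\gamma>0$, the transform in (a) is $rA/(u^2+\gamma u+rA)$. The exact condition is therefore $\gamma^2\ge4rA$. Amplitude damping has $r=\infty$, and then no nonzero ordinary function $k(t)$ is admissible. The fractional memory $\hat k(u)=u^{1-\alpha}$, $0<\alpha<1$, is admissible for every $\mathcal D$.

The post-Markovian master equation [4,19],

$$\dot\rho(t)=\mathcal L_0\rho(t)+\mathcal L_1\int_0^td\tau\,k(t-\tau)\,e^{(\mathcal L_0+\mathcal L_1)(t-\tau)}\rho(\tau),\tag{11}$$

can be settled in the same way. Let $k$ be a real function with an absolutely convergent Laplace transform, and let $p(t)=1-\int_0^tk$. Equation (11) is solved by channels for all Lindblad generators $\mathcal L_0,\mathcal L_1$ in all finite dimensions if and only if

$$\hat p(u)=\Big[\kappa+u+\int(1-e^{-ux})\,\nu(dx)\Big]^{-1}\tag{12}$$

for some $\kappa$ and $\nu$ as above. These are exactly Kingman's standard $p$-functions [18]. Budini [19] proved sufficiency for memory functions generated by a classical Markov chain. The function $k=\gamma e^{-\gamma t}$ passes the test. The function $k=\gamma^2te^{-\gamma t}$ fails, because $1/\hat p=u+\gamma^2/(u+2\gamma)$ is not concave.

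We have characterized the kernels for which Eqs. (2) are CP for every free evolution. Their memory is always carried by a classical clock that is independent of the state of the system, so the classical starting point of Ref. [9] is forced in this setting. As in the definition of complete positivity, the spectator cannot be dropped, and a counterexample is given below. The result does not decide complete positivity for one fixed $\mathcal L$, which is a weaker property. It also leaves open infinite-dimensional systems, and kernels in which the free propagator stands between two superoperators.

## Supplemental Material

We prove (iii)⇒(ii)⇒(iv)⇒(iii) and (i)⇒(ii). The implication (ii)⇒(i) is trivial. Norms are diamond norms. The Choi matrix of $X$ is $J(X)=(X\otimes\mathbf 1)(|\Omega\rangle\langle\Omega|)$, with $\Omega$ maximally entangled, and $X$ is CP if and only if $J(X)\ge0$ [20]. The Lindblad generators form a closed convex cone, which contains $\mathcal E-\mathbf 1$ for every channel $\mathcal E$.

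### Solutions of Eqs. (2)

Since $\mathcal S$ has no mass at zero, we can fix $u_0>0$ with $q=\int e^{-u_0t}\|\mathcal S\|(dt)<1$. Put $\mathcal A(u)=\mathbf 1-\hat{\mathcal S}(u)$, so that $\mathcal A(u)\to\mathbf 1$ as $u\to\infty$.

For an analytic function $X(u)=\sum_\alpha x_\alpha(u)X_\alpha$, expanded in a fixed basis of superoperators, $X(u-\mathcal L)$ means $\sum_\alpha X_\alpha\,x_\alpha(u-\mathcal L)$ in the ordering L and $\sum_\alpha x_\alpha(u-\mathcal L)X_\alpha$ in the ordering R. For $u>u_0$, Eqs. (2) are solved by

$$\hat\Phi_L(u)=(u-\mathcal L)^{-1}\mathcal A(u-\mathcal L)^{-1},\qquad\hat\Phi_R(u)=\mathcal A(u-\mathcal L)^{-1}(u-\mathcal L)^{-1}.\tag{S1}$$

The Neumann series gives

$$\Phi_L(t)=\sum_{n\ge0}\int_{x_1+\dots+x_n\le t}e^{\mathcal L(t-x_1-\dots-x_n)}\,\mathcal S(dx_n)e^{\mathcal Lx_n}\cdots\mathcal S(dx_1)e^{\mathcal Lx_1},\tag{S2}$$

and $\Phi_R$ has the factors in reverse order. The $n$th term is bounded by $e^{u_0t}q^n$. The solutions are right continuous, so they are channels at all times if they are channels at almost all times.

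### Derivation of Eq. (6)

Suppose first that $b>0$ and that $\nu$ has finite mass $|\nu|$. Then

$$\phi(u)-\Psi(u)=(bu+\kappa+|\nu|-\mathcal M_0)-\int e^{-ux}\mathcal E_x\,\nu(dx).$$

The inverse of the first term is the transform of the CP maps $b^{-1}e^{t(\mathcal M_0-\kappa-|\nu|)/b}$, and its norm is $1/(bu+\kappa+|\nu|)$. The second term has norm at most $|\nu|$. The Neumann series for $(\phi-\Psi)^{-1}$ therefore converges, and both expressions (6) are transforms of sums of convolutions of CP maps. Moreover, $\mathcal N$ multiplies the trace by $\phi/u$, and $\phi-\Psi$ multiplies it by $\phi$. Hence both expressions multiply it by $1/u$, which is trace preservation.

In general, replace $b$ by $b+\epsilon$ and $\nu$ by its restriction to $x>\epsilon$, keeping $\mathcal M$. By Eq. (4) the previous case applies. As $\epsilon\to0$, the new $\phi$, $\Psi$ and $\mathcal N$ converge for each $u>0$ by dominated convergence. The approximants of $\Psi(u)$ are the Lindblad generators $\mathcal M_\epsilon+\int_{x>\epsilon}e^{-ux}(\mathcal E_x-\mathbf 1)\nu(dx)$. So $\Psi(u)$ is a Lindblad generator and $\phi(u)-\Psi(u)$ is invertible. The approximating transforms thus converge to Eq. (6). Channel-valued functions of $t$ form a weak-\* compact subset of $L^\infty$, and any limit point has the required transform.

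Finally, $u\mathcal N(u)/\phi(u)$ is an average of $\mathbf 1$ and the $\mathcal G(t)$, in which the times $t>\eta$ have weight at most $g(\eta)e^{-u\eta}/\phi(u)$. If $\mathcal G(t)\to\mathbf 1$ as $t\to0$, then $\mathcal N(u)$ is invertible for large $u$.

### Sufficiency of Eq. (8)

Equation (8) reads $\mathcal A\phi=\phi-\Psi$, and this extends analytically to $\operatorname{Re}u>u_0$. In the ordering L it gives

$$\mathcal A(u-\mathcal L)\,\phi(u-\mathcal L)=\kappa+b(u-\mathcal L)-\mathcal M+\int\mathcal E_x(\mathbf 1-e^{-ux}e^{\mathcal Lx})\,\nu(dx).$$

The right-hand side equals $\phi(u)-\Psi'(u)$ for the new data

$$\mathcal E'_x=\mathcal E_xe^{\mathcal Lx},\qquad\mathcal M'=\mathcal M+b\mathcal L+\int\mathcal E_x(e^{\mathcal Lx}-\mathbf 1)\,\nu(dx).$$

The last integral converges because $\|e^{\mathcal Lx}-\mathbf 1\|\le\min(2,x\|\mathcal L\|)$. The new data obey Eq. (4), since

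$$\mathcal M'_\epsilon=\lim_{\eta\to0}\Big[\mathcal M_\eta+b\mathcal L+\int_{\eta<x\le\epsilon}(\mathcal E'_x-\mathbf 1)\,\nu(dx)\Big].$$

Also, $(u-\mathcal L)^{-1}\phi(u-\mathcal L)=\mathcal N(u)$ for $\mathcal G(t)=e^{\mathcal Lt}$. So Eq. (S1) is of the form (6), which proves (ii). For the ordering R, reverse all products.

### From Hamiltonians to Lindblad generators

We use the quantum regression theorem for the Hudson–Parthasarathy dilation [21]. For a Lindblad generator $\mathcal L$ in finite dimension, there are a separable Hilbert space $F$, a unit vector $\chi\in F$ and a self-adjoint operator $H$ on the product space with the following property. If $\mathcal U_t=e^{-iHt}\cdot e^{iHt}$, then

$$\operatorname{Tr}_F\,\mathcal U_{x_n}X_n\cdots\mathcal U_{x_1}X_1\,\mathcal U_{x_0}(\rho\otimes|\chi\rangle\langle\chi|)=e^{\mathcal Lx_n}X_n\cdots e^{\mathcal Lx_1}X_1e^{\mathcal Lx_0}\rho$$

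for all $x_i\ge0$ and all superoperators $X_i$ that do not act on $F$. By Eq. (S2), the solution for $\mathcal L$ is a partial trace of the solution for $H$.

Cut off the spectrum of $H$, and then compress to finite-dimensional subspaces of $F$ that contain $\chi$ and increase to $F$. Each of these two approximations converges strongly at the level of the unitary groups. The integrands in Eq. (S2) therefore converge in trace norm on every state, and the series converges by domination. Under (i) every approximant is a channel, and so is the limit. This proves (ii), in either ordering.

### Reduction to discrete time

Assume (ii). Fix $\mu>2u_0$ and $N\ge1$, and put $u=\lambda=\mu/2$. Call the system copy $0$. The spectator consists of copies $1,\dots,N$ of the system and a counter with states $|0\rangle,\dots,|N+1\rangle$. Let $\mathcal L$ have no Hamiltonian part and the jump operators

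$$\sqrt\lambda\,V_j\otimes|j\rangle\langle j-1|,\qquad j=1,\dots,N+1,$$

where $V_j$ swaps copies $0$ and $j$ for $j\le N$, and $V_{N+1}$ is the identity.

We need only operators that are diagonal in the counter. We may also drop the sector $N+1$, which never feeds back. Then $\mathcal L=\lambda(\mathcal T-\mathbf 1)$, where $\mathcal T$ advances the counter and performs the corresponding swap. In sector $j$, undo the swaps by conjugating with $(V_j\cdots V_1)^{-1}$. In this frame $\mathcal T$ only advances the counter, and a superoperator of the system acts on copy $j$ when the counter reads $j$.

The $Q_n$ of Eq. (9) are Hermiticity preserving and trace annihilating. Their generating function is

$$Q(z)=\sum_{n\ge1}Q_nz^n=\mathbf 1-\mathcal A(\mu)^{-1}\mathcal A(\mu-\mu z),\qquad|z|<1-u_0/\mu.\tag{S3}$$

Since $u-\mathcal L=\mu(\mathbf 1-\mathcal T/2)$, Eq. (S1) becomes the finite sum

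$$\hat\Phi_L(u)=\frac1\mu\sum_{j\ge0}(\mathcal T/2)^j\sum_{l\ge0}\Big[\sum_{n\ge1}Q_n(\mathcal T/2)^n\Big]^l\mathcal A(\mu)^{-1}.$$

Start the counter at $0$ and project it onto $N$. The resulting map is CP and equals $\mu^{-1}2^{-N}\mathcal A(\mu)^{-1}\otimes R_N$, with the first factor acting on copy $0$. Here $R_N$ is a sum over the subsets $\{t_1<\dots<t_l\}$ of $\{1,\dots,N\}$. Each term has $Q_{t_i-t_{i-1}}$ on copy $t_i$, with $t_0=0$, and the identity on the other copies. Sorting the terms by $t_1$ gives

$$R_N=\mathbf 1^{\otimes N}+\sum_{t=1}^N\mathbf 1^{\otimes(t-1)}\otimes Q_t\otimes R_{N-t},\qquad R_0=1.\tag{S4}$$

The map $\mathcal A(\mu)^{-1}$ preserves the trace. Inserting a state in copy $0$ and tracing it out shows that every $R_N$ is CP.

In the ordering R the same calculation applies with the copies numbered backwards. The factor $\mathcal A(\mu)^{-1}$ then stands on the right in Eqs. (9) and (S3), which does not affect the remaining steps.

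### Extraction of the waiting time distribution

We prove the following statement, in a form that also covers the inhomogeneous equation.

*Let $Q_n$ and $C_n$, $n\ge1$, be Hermiticity preserving and trace annihilating, and let $R_N$ be given by Eq. (S4). Suppose that all maps*

$$Z_N=\mathbf 1^{\otimes N}+\sum_{t=1}^N\mathbf 1^{\otimes(t-1)}\otimes C_t\otimes R_{N-t}$$

*are CP. Then the numbers $f_n=r(C_n-\sum_{j<n}f_jQ_{n-j})$ are finite, and $\sum_nf_n\le1$.*

Once $f_1,\dots,f_m$ are defined, put $g_m=1-\sum_{j\le m}f_j$ and $C^m_t=C_t-\sum_{j\le m}f_jQ_{t-j}$ for $t>m$. For $N\ge m$, define on $N-m$ copies

$$Z^m_N=g_m\mathbf 1^{\otimes(N-m)}+\sum_{t=m+1}^N\mathbf 1^{\otimes(t-m-1)}\otimes C_t^m\otimes R_{N-t}.$$

We show by induction on $m$ that all $Z_N^m$ are CP. For $m=0$ this is the hypothesis.

Assume the claim for $m-1$. Then $Z^{m-1}_m=g_{m-1}\mathbf 1+C^{m-1}_m$ is CP. Hence $f_m=r(C_m^{m-1})\le g_{m-1}$, so $f_m$ is finite and $g_m\ge0$. Let $B_m=C^{m-1}_m+f_m\mathbf 1$, which is CP. Add and subtract $f_m\mathbf 1\otimes R_{N-m}$ in $Z_N^{m-1}$, and expand the subtracted term by Eq. (S4). This gives

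$$Z^{m-1}_N=B_m\otimes R_{N-m}+\mathbf 1\otimes Z^m_N.\tag{S5}$$

By minimality of $f_m$, the map $B_m-\epsilon\mathbf 1$ is not CP for any $\epsilon>0$. So there is a vector $\xi$ with

$$0\le\langle\xi|J(B_m)|\xi\rangle<\epsilon\,|\langle\xi|\Omega\rangle|^2,$$

and we may normalize it by $\langle\xi|\Omega\rangle=1$. Take the Choi matrix of Eq. (S5), and take the expectation of its first factor in $\xi$. The result is

$$\langle\xi|J(B_m)|\xi\rangle\,J(R_{N-m})+J(Z^m_N)\ge0.$$

Letting $\epsilon\to0$ gives $J(Z_N^m)\ge0$, which completes the induction.

Taking $C_n=Q_n$ proves (iv). In general, $B_n$ is CP and multiplies the trace by $f_n$, so $B_n=f_n\mathcal E_n$ for a channel $\mathcal E_n$. In terms of generating functions,

$$C(z)+f(z)[\mathbf 1-Q(z)]=\sum_{n\ge1}f_n\mathcal E_nz^n.\tag{S6}$$

### Continuum limit

Assume that the conclusion of (iv) holds along some sequence $\mu\to\infty$. Equation (S6) with $C=Q$ gives

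$$[1-f(z)]\,Q(z)=\sum_nf_nz^n(\mathcal E_n-\mathbf 1).\tag{S7}$$

Put $z=e^{-v/\mu}$ with $v>u_0$ fixed. By Eq. (S3), $Q(z)\to\hat{\mathcal S}(v)$.

Let $c_\mu=1/[1-f(e^{-1/\mu})]$, and define

$$\nu_\mu=c_\mu\sum_nf_n\delta_{n/\mu},\qquad m_\mu=(1-e^{-x})\nu_\mu+c_\mu\Big(1-\sum_nf_n\Big)\delta_\infty.$$

Then $m_\mu$ is a probability measure on the compact space $[0,\infty]$. Set $\mathcal E^\mu_{n/\mu}=\mathcal E_n$, $\mathcal E^\mu_\infty=\mathbf 1$ and $\mathcal M^\mu=\int(\mathcal E^\mu_x-\mathbf 1)\,d\nu_\mu$. The function $h_v(x)=(1-e^{-vx})/(1-e^{-x})$ is continuous on $[0,\infty]$, with $h_v(0)=v$ and $h_v(\infty)=1$. Multiplying Eq. (S7) by $c_\mu$ yields

$$Q(z)\int h_v\,dm_\mu=\mathcal M^\mu-\int h_v\,(\mathcal E^\mu_x-\mathbf 1)\,dm_\mu.\tag{S8}$$

Along a subsequence, $m_\mu$ converges weakly to a probability measure $m$, and $\mathcal E_x^\mu m_\mu$ converges weakly as well. The latter limit is CP-valued and multiplies the trace by $m$. By the Radon–Nikodym theorem it equals $\mathcal E_xm$, with channels $\mathcal E_x$. All other terms of Eq. (S8) now converge, so $\mathcal M^\mu$ has a limit $\mathcal M^\infty$.

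Define $b=m(\{0\})$, $\kappa=m(\{\infty\})$, $\nu=m/(1-e^{-x})$ on $(0,\infty)$, and $\mathcal M=\mathcal M^\infty-\kappa(\mathcal E_\infty-\mathbf 1)$. Then $\phi(1)=1$, and the limit of Eq. (S8) is

$$\phi(v)\hat{\mathcal S}(v)=\Psi(v)-bv\,(\mathcal E_0-\mathbf 1).$$

Divide by $v$ and let $v\to\infty$. The ratio $\phi(v)/v$ is bounded, $\hat{\mathcal S}(v)\to0$, and $\Psi(v)/v\to0$ by dominated convergence. Hence $b(\mathcal E_0-\mathbf 1)=0$, and Eq. (8) follows.

It remains to check Eq. (4). The maps

$$\mathcal M^\mu-\int_{(\epsilon,\infty]}\frac{\mathcal E^\mu_x-\mathbf 1}{1-e^{-x}}\,dm_\mu=\int_{x\le\epsilon}(\mathcal E_x^\mu-\mathbf 1)\,d\nu_\mu$$

are Lindblad generators. If $m(\{\epsilon\})=0$, they converge to $\mathcal M_\epsilon$. For any other $\epsilon$, choose $\eta<\epsilon$ with $m(\{\eta\})=0$ and use $\mathcal M_\epsilon=\mathcal M_\eta+\int_{\eta<x\le\epsilon}(\mathcal E_x-\mathbf 1)\,d\nu$. This proves (iii).

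### Derivation of Eq. (10)

We use the following elementary fact here and in the next subsection.

(F) If $X\ne0$ is trace annihilating and $\mathbf 1+X$ is CP, then the compression of $J(X)$ to $\Omega^\perp$ is positive semidefinite and nonzero.

Indeed, if the compression vanished, positivity would force $J(\mathbf 1+X)\propto|\Omega\rangle\langle\Omega|$. Then $X\propto\mathbf 1$, and so $X=0$.

Enlarge $u_0$ so that $\hat{\mathcal S}_1(u_0)$ converges absolutely. The inhomogeneous equation is solved by

$$\hat\Phi(u)=(u-\mathcal L)^{-1}\big[\mathbf 1+\mathcal A(u-\mathcal L)^{-1}\hat{\mathcal S}_1(u-\mathcal L)\big].$$

The dilation argument again gives (i)⇒(ii). If $\mathcal K$ is admissible and Eq. (10) holds, substitution gives

$$\Phi(t)=w_c(t)\,e^{\mathcal Lt}+\int_{[0,t]}\Phi_L(t-x)\,\mathcal F_xe^{\mathcal Lx}\,w(dx),\qquad w_c(t)=1-w([0,t]),$$

which is a channel.

Conversely, assume (ii) and $\mathcal S_1\ne0$. The spectator with $N$ copies now produces $\mu^{-1}2^{-N}Z_{N+1}$, where

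$$C(z)=z\,\mathcal A(\mu)^{-1}\hat{\mathcal S}_1(\mu-\mu z).$$

The same construction works for $N=0$, so all $Z_N$ are CP. By analyticity, $C_1=\mathcal A(\mu)^{-1}\hat{\mathcal S}_1(\mu)\ne0$ for all $\mu$ outside a discrete set. Since $Z_1=\mathbf 1+C_1$ is CP, fact (F) gives $\xi\perp\Omega$ with $\langle\xi|J(C_1)|\xi\rangle>0$. The expectation of the first factor of $J(Z_{N+1})$ in $\xi$ is then a positive multiple of $J(R_N)$. So all $R_N$ are CP, and $\mathcal K$ is admissible by the two preceding subsections.

Now take Eq. (S6) for this $C$, with $z=e^{-v/\mu}$. Along a subsequence, $\sum f_n\delta_{n/\mu}$ and $\sum f_n\mathcal E_n\delta_{n/\mu}$ converge vaguely on $[0,\infty)$ to $w$ and $\mathcal F_xw$, with $w$ of mass at most one and $\mathcal F_x$ channels. The limit of Eq. (S6) is

$$\hat{\mathcal S}_1(v)+\hat w(v)\mathcal A(v)=\int e^{-vx}\mathcal F_x\,w(dx),$$

which is Eq. (10).

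### Scalar memory functions

For a Lindblad generator $\mathcal D$, the compression of $J(\mathcal D)$ to $\Omega^\perp$ is positive semidefinite [2]. By (F), $\mathbf 1+\theta\mathcal D$ is therefore a channel exactly when $0\le\theta\le1/r$. If $r<\infty$, the compression is nonzero, so $c\mathcal D$ is a Lindblad generator only for $c\ge0$.

Suppose that $k\mathcal D$ has the form (8). Apply a linear functional that annihilates $\mathcal D$, and differentiate $\Psi(u)$ in $u$. Uniqueness of the Laplace transform shows that $\mathcal E_x=\mathbf 1+\theta_x\mathcal D$ for $\nu$-almost all $x$, and then $\mathcal M=c\mathcal D$. If $r=\infty$, then $\theta_x=0$, which gives (b). Its converse is Eq. (8) with $\mathcal E_x=\mathbf 1$.

If $r<\infty$, Eq. (4) gives $c_0=c-\int\theta_x\,d\nu\ge0$. Then $\hat k/u=h/\phi$, with $h(u)=c_0+\int e^{-ux}\theta_x\,d\nu$, and

$$\frac{r\hat k}{u+r\hat k}=\frac{rh}{\phi+rh},\qquad\phi+rh=\kappa+rc+bu+\int(1-e^{-ux})(1-r\theta_x)\,d\nu.$$

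The denominator is a nonzero Bernstein function, so its reciprocal is the transform of a positive measure [13]. The same is true of $h$, and hence of the ratio. The ratio is at most one and vanishes as $u\to\infty$, so this measure $f$ has mass $|f|\le1$ and no atom at zero. Conversely, given $f$, take $\nu=f$, $\kappa=1-|f|$, $b=0$, $\mathcal E_x=\mathbf 1+\mathcal D/r$ and $\mathcal M=|f|\mathcal D/r$. This proves (a).

For amplitude damping, $J(\mathcal D+s\mathbf 1)$ has a zero diagonal entry in the direction of $\sigma_z$ and a nonzero entry between $\sigma_z$ and the identity, for every $s$. So $r=\infty$. An ordinary function has $\hat k(u)\to0$, whereas $u/\phi(u)$ is positive and nondecreasing, so (b) forces $k=0$. The fractional memory corresponds to the Bernstein function $\phi(u)=u^\alpha$ and $\mathcal E_x=\mathbf 1$.

### Derivation of Eq. (12)

Equation (11) is Eq. (2L) with $\mathcal L=\mathcal L_0+\mathcal L_1$ and $\mathcal S(dt)=-p(t)\mathcal L_1\,dt$.

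For necessity, fix a nonzero Hamiltonian generator $\mathcal L_1$ of a qubit, for which $r=\infty$ by (F). Then $\mathcal L$ ranges over all Lindblad generators of qubit and spectator as $\mathcal L_0$ does. By (b), $\hat p$ is a real multiple of $1/\phi$. Since $u\hat p(u)\to1$, rescaling $\phi$ gives Eq. (12).

Conversely, let $\hat p=1/\phi$ with $b=1$. Equation (S1) gives

$$\hat\Phi_L(u)=(u-\mathcal L)^{-1}\phi(u-\mathcal L)\,[\phi(u-\mathcal L)+\mathcal L_1]^{-1}.$$

This is Eq. (6) with $\mathcal E_x=\mathcal G(x)=e^{\mathcal Lx}$ and $\mathcal M=\mathcal L_0+\int(e^{\mathcal Lx}-\mathbf 1)\,d\nu$. These data obey Eq. (4).

### Role of the spectator

Let the system have dimension at least two, and let $\mathcal E\rho=\sigma\operatorname{Tr}\rho$ with $\sigma$ pure, so that $r(\mathcal E-\mathbf 1)=1$. Take $\mathcal S(dt)=S(t)(\mathcal E-\mathbf 1)\,dt$, where $S=s$ on $(0,1]$, $S=0$ elsewhere, and $0<s<1/2$.

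The function $f$ with $\hat f=\hat S/(1+\hat S)$ solves $f=S-S*f$. It equals $se^{-st}$ on $(0,1)$ and is negative just after $t=1$. By (a), the kernel is not admissible.

However, $\int|f|\le s/(1-s)<1$, so $g(t)=1-\int_0^tf$ is positive. If $\mathcal L$ acts on the system alone, then $\mathcal Ee^{\mathcal Lt}=\mathcal E$, and Eq. (S1) gives

$$\Phi_L(t)=g(t)e^{\mathcal Lt}+\int_0^td\tau\,S(\tau)\,g(t-\tau)\,e^{\mathcal L(t-\tau)}\mathcal E.$$

This is a channel for every such $\mathcal L$.
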